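# Rigorous Bounds on the Superfluid Density of a Rashba Fermi Gas in a Square Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled attractive Hubbard model on the square lattice with pure Rashba spin-orbit coupling $\lambda$ has a superfluid ground state when $U/\lambda$ is large. Its superfluid density lies between two constant multiples of $\lambda^2/U$, uniformly in the volume. At temperature $T>0$ the superfluid response persists up to wavelengths $\exp(c\lambda^2/UT)$. In units of the bandwidth, the superfluid density first grows with $\lambda/U$ and finally falls to zero. With ordinary hopping $t$, the strong-coupling bounds hold with $\lambda^2$ replaced by $t^2+\lambda^2$ on each large finite lattice, once $U$ is large enough.

*Introduction:* Spin-orbit coupling (SOC) changes both the binding and the mobility of fermion pairs. Tang, Yang, Sun and Lin [1] simulated the attractive Rashba–Hubbard model on $10\times10$ and $12\times12$ lattices. From the superfluid density $D_s$ they obtained a Berezinskii-Kosterlitz-Thouless (BKT) temperature that, at strong attraction, rises and then falls with SOC. They also concluded that superfluidity survives without ordinary hopping. Later simulations found coexisting pair and charge order at half filling and examined the pure Rashba limit [2].

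Much less has been proved. Sum rules bound $D_s$ from above [3]. Infrared bounds give order for $\pi$-flux fermions when a nearest-neighbour interaction is added [4]. The strongest result we know for the on-site model is due to Mishra and Senthilkumar [5]. Using the proof of Néel order by Chadha et al. [6], they obtain long-range pair order in the half-filled ground state at large $U$. Their theorem has no SOC and bounds the pair structure factor rather than $D_s$. We know of no volume-independent lower bound on $D_s$ for the square-lattice Hubbard model, with or without SOC.

In this Letter we prove such a bound, of optimal order. At half filling our results are as follows.

1. With pure SOC and strong attraction, $D_s$ is of order $\lambda^2/U$ in the thermodynamic limit and the pairs condense. The BKT criterion on an $L\times L$ lattice is met up to temperatures of order $\lambda^2/(U\ln L)$.
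2. With pure SOC, $D_s/\lambda\to0$ as $\lambda/U\to\infty$. The rise and fall of $D_s$ in units of the bandwidth is therefore a theorem.
3. For any $\lambda/t$, the finite-lattice $D_s$ at strong attraction is of order $(t^2+\lambda^2)/U$, with constants independent of $L$.

*Model and Method:* On an $L\times L$ torus with $L$ even and $V=L^2$, the model of Ref. [1] at half filling is

$$H=-\sum_{r}\sum_{i=1,2}\big(c_r^\dagger M_ic_{r+e_i}+{\rm h.c.}\big)-U\sum_r\big(n_{r\uparrow}-\tfrac12\big)\big(n_{r\downarrow}-\tfrac12\big),$$

with $M_1=t-i\lambda\sigma_y$ and $M_2=t+i\lambda\sigma_x$. Put

$$t_*=\sqrt{t^2+\lambda^2},\qquad J=4t_*^2/U,\qquad \Delta_r=c_{r\downarrow}c_{r\uparrow}.$$

The atoms obey antiperiodic boundary conditions, so the pairs are periodic. Averages are grand canonical.

The superfluid density is the transverse current response [1,7],

$$D_s(q)=\tfrac14\big[\langle-K_x\rangle-\Lambda_{xx}(q_x=0,q_y=q,i\omega=0)\big],$$

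where $q\in(2\pi/L)\mathbb Z$ and $0<q\le\pi$. Equivalently, multiply $M_1$ in row $y$ by $e^{isA_y}$ with $A_y=\cos qy$. The free energy then satisfies

$$F''(0)=4L\|A\|^2D_s(q),\qquad \|A\|^2=\textstyle\sum_yA_y^2. \tag{1}$$

The finite-size BKT temperature given by the Nelson–Kosterlitz criterion [8] is

$$T_L=\sup\{T:\ T\le\tfrac\pi2D_s(2\pi/L)\}.$$

The lower bounds rest on one external result. It is computer-assisted and appears in two recent preprints.

**Input** ([6], in the form of Corollary 1.3 of [5]). *Take a translation-invariant state of minimal energy density of the spin-$\frac12$ Heisenberg antiferromagnet on $\mathbb Z^2$. Average it over spin rotations, lattice symmetries and time reversal. The measure with Fourier coefficients $\langle S^1_0S^1_r\rangle$ then has an atom of mass at least $\gamma=7.6\times10^{-4}$ at $(\pi,\pi)$.*

At $t=0$ each plaquette carries flux $\pi$, so Lieb's reflection positivity [9] is available. We express it through a Hermitian transfer operator acting on the fermions that cross a line of bonds. Unitary operators inserted on those bonds can only lower the partition function. Insertions that create crossing pairs give an infrared bound of the type in Ref. [10], with no added interaction. Combined with a Peierls phase, they bound $D_s$ from below. The Supplementary Material contains the proofs.

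*Superfluid density and BKT temperature:*

**Theorem 1.** *There are absolute constants $c,C,u_0,L_0>0$ such that, for $t=0$, $U\ge u_0\lambda$ and $L\ge L_0$,*

$$cJ\le D_s(q)\le CJ\qquad\text{whenever }T\ln(4\pi/q)\le cJ.$$

*In particular, $cJ/\ln(2L)\le T_L\le CJ$.*

At $T\to0$ the bounds hold for every $q$ and survive the limits $L\to\infty$ and $q\to0$. At $T>0$ they hold in infinite volume for $q\ge4\pi e^{-cJ/T}$.

**Theorem 2.** *Let $t=0$. For every $\eta>0$, one has $D_s(q)\le\eta\lambda$ once $U/\lambda$, $T/\lambda$, $q$ and $1/L$ are small enough.*

The bandwidth at $t=0$ is proportional to $\lambda$. In this unit, the zero-temperature superfluid density grows in proportion to $\lambda/U$, up to constants, and tends to zero at large $\lambda/U$.

**Theorem 3.** *Let $\lambda/t$ be arbitrary, with periodic or antiperiodic boundary conditions. Then $T_L\le CJ$ for all $U$. At fixed $L\ge L_0$, $q$ and $T/J$, the ratio $D_s(q)/J$ has a limit as $U/t_*\to\infty$. This limit is independent of $\lambda/t$ and is at least $c$ when $T\ln(4\pi/q)\le cJ$. Hence $T_L\ge cJ/\ln(2L)$ for $U/t_*$ large enough, depending on $L$.*

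At strong attraction, SOC thus multiplies both axes of the curve $D_s(T)$ by $1+\lambda^2/t^2$. This factor is the usual superexchange. The new content is that the limiting curve is bounded below independently of $L$.

*Pair condensation:* The same estimates give off-diagonal long-range order.

**Theorem 4.** *For $t=0$, $U\ge u_0\lambda$, $L\ge L_0$ and $T\ln L\le cJ$,*

$$V^{-2}\textstyle\sum_{r,r'}\langle\Delta_r^\dagger\Delta_{r'}\rangle\ge1.5\times10^{-3}.$$

*Discussion and Conclusion:* We have proved that SOC alone supports a superfluid, with a stiffness that grows as $\lambda^2/U$ and is eventually suppressed relative to the bandwidth.

The results do not cover the whole phase diagram of Ref. [1].

- The lower bound in infinite volume needs $t=0$ and half filling. A hopping $t$ or a chemical potential spoils the Hermiticity of the transfer operator.
- Our bound on $T_L$ tends to zero with $L$, as expected from the pseudospin symmetry at half filling [11]. A BKT phase of the doped model is not proved here.
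- Theorem 2 gives $D_s=o(\lambda)$. Weak-coupling constructions for Dirac fermions [12] suggest that $D_s$ vanishes exactly at large $\lambda/U$, which we do not show.
- The constants $c,u_0,L_0$ are not explicit.

## Supplementary Material

Write $r=(x,y)$, $\beta=1/T$ and $O(\tau)=e^{\tau H}Oe^{-\tau H}$, and let $\mathcal T$ denote time ordering. The letter $C$ denotes absolute constants. Define

$$X_r=\tfrac12(\Delta_r+\Delta_r^\dagger),\qquad X_k=V^{-1/2}\sum_re^{ik\cdot r}X_r,\qquad S(k)=\langle X_k^\dagger X_k\rangle .$$

The state is invariant under translations, time reversal, and quarter turns combined with a spin rotation. Pair correlations are therefore real and even in $r$.

### A. Strong attraction

This section holds for all $t$. Let $\pi_r$ project on the singly occupied states of site $r$, and let $\Pi=\sum_r\pi_r$. Up to a constant,

$$H=\tfrac U2\Pi+K,\qquad K=\textstyle\sum_eh_e,$$

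where $e$ runs over bonds and $\|h_e\|=2t_*$. Let $P_e$ project on states with neither end of $e$ singly occupied. Put $\kappa=-\langle h_e\rangle=\langle-K_x\rangle$ and $\nu=\langle\pi_r\rangle$.

Since $P_eh_eP_e=0$, Cauchy–Schwarz gives $\kappa^2\le32t_*^2\nu$. The entropy is at most $V\ln4$, so

$$\langle H\rangle\le E_0+TV\ln4. \tag{2}$$

The vacuum shows that $E_0\le0$, so $U\nu/2\le2|\kappa|+T\ln4$. Hence

$$|\kappa|\le C(J+\sqrt{JT}),\qquad \nu\le C(J+T)/U. \tag{3}$$

As $\Lambda_{xx}\ge0$, we have $D_s\le\kappa/4$. This proves the upper bounds in Theorems 1 and 3.

The pseudospin $\mathbf I_r$ is defined by $I_r^+=(-1)^{x+y}\Delta_r^\dagger$ and $I_r^3=(n_r-1)/2$. Because $M_i/t_*\in SU(2)$, one has $[X_r,h_e]=[X_{r'},h_e]$ for $e=(r,r')$, and $\sum_r\mathbf I_r$ commutes with $H$. Fermion operators are pseudospin doublets, so $[X_r,[X_r,h_e]]=h_e/4$. It follows that

$$\langle[X_r,[H,X_r]]\rangle=\kappa,\qquad \langle[X_k^\dagger,[H,X_k]]\rangle=\kappa\sum_i\cos^2\frac{k_i}2\le2\kappa. \tag{4}$$

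For Hermitian $O$, the function $\langle O(\tau)O\rangle$ is convex on $[0,\beta]$ and symmetric about $\beta/2$. Its initial slope is $-\frac12\langle[O,[H,O]]\rangle$. The matrix $\langle X_rX_{r'}\rangle-\langle X_r(\tau)X_{r'}\rangle$ is therefore positive semidefinite, with diagonal at most $\kappa\tau/2$. Thus

$$|\langle X_r(\tau)X_{r'}\rangle-\langle X_rX_{r'}\rangle|\le\kappa\tau/2. \tag{5}$$

**Lemma 1.** *Let $\bar X_R$ be the average of $X_r$ over a fixed $R\times R$ square. Then $\liminf\langle\bar X_R^2\rangle\ge\gamma$ as $t_*/U$, $T/J$ and $1/L$ tend to zero in any manner.*

*Proof.* Following Ref. [13], write $K=K_0+K_++K_-$ with $[\Pi,K_0]=0$ and $[\Pi,K_\pm]=\pm2K_\pm$. Set $\Omega=(K_+-K_-)/U$. Taylor's formula gives

$$e^\Omega He^{-\Omega}=\tfrac U2\Pi+K_0+K_2+O(Vt_*^3/U^2),\qquad K_2=\frac{[K_+,K_-]}U+[\Omega,K_0]. \tag{6}$$

The error is in operator norm, since each nested commutator is a sum of $O(V)$ local terms.

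The operator $K_2$ is a sum of terms of norm $O(J)$, each on one bond or on two adjacent bonds. Compress each term to the states with no singly occupied site in its support. The two-bond terms vanish, because they change the parity of the two outer sites. The one-bond terms sum to

$$H_{AF}=-\sum_eP_eh_e^2P_e/U=J\sum_{e=(r,r')}\big(\mathbf I_r\cdot\mathbf I_{r'}-\tfrac14\big)P_e .$$

Let $E_{AF}$ be its lowest energy on fully paired states. Using the minimizer as a trial state in (6) gives $E_0\le E_{AF}+o(JV)$.

Conversely, $\frac U2\Pi+K_0\ge0$ for $U\ge16t_*$. Conjugation by $e^\Omega$ changes a local observable of unit norm by $O(t_*/U)$. By (3), the compression changes its expectation by $o(1)$. With (2) we obtain

$$\langle H_{AF}\rangle\le\langle H\rangle+o(JV)\le E_{AF}+o(JV).$$

Every local limit point is therefore an energy-minimizing state of the antiferromagnet, invariant under translations and pseudospin rotations. In such a state $\langle\bar X_R^2\rangle$ is at least the atom at $(\pi,\pi)$, and the Input applies. ∎

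### B. Transfer operator

In Sections B–D we take $t=0$, $U\ge8\lambda$ and $T\le J$.

Let $H_c$ be the Hamiltonian of one column of fixed $x$, consisting of its on-site terms and its $M_2$ bonds. Columns are coupled by $M_1=\lambda u$. Here $u=-i\sigma_y$ is real and antisymmetric, with determinant 1.

Cut $[0,\beta]$ into slices $j$ of length $\varepsilon$. With Grassmann doublets $\bar\zeta_{yj},\zeta_{yj}$, define the even polynomial

$$\mathcal W(\bar\zeta,\zeta)={\rm Tr}\prod_j\Big[e^{-\varepsilon H_c}\exp\sum_y\big(\bar\zeta_{yj}c_y+c_y^\dagger\zeta_{yj}\big)\Big].$$

Introduce auxiliary fermion modes $\hat a_{y\sigma j}$ and $\hat b_{y\sigma j}$. On their Fock space, let $\mathbb T$ be the operator with coherent-state kernel

$$\mathbb T(\bar a,\bar b;a,b)=\mathcal W\big(\sqrt{\varepsilon\lambda}\,(\bar a+b),\ \sqrt{\varepsilon\lambda}\,u(a+\bar b)\big).$$

**Lemma 2.** *$\mathbb T$ is Hermitian, and ${\rm Tr}\,\mathbb T^L\to Z={\rm Tr}\,e^{-\beta H}$ as $\varepsilon\to0$.*

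*Proof.* Kernels are multiplied with the Gaussian weight for which $\langle a\bar a\rangle=\langle b\bar b\rangle=1$. Between columns $x$ and $x+1$, the $a$ contraction produces $\varepsilon\lambda\,c_x^\dagger uc_{x+1}$. The $b$ contraction produces $-\varepsilon\lambda\,c_{x+1}^\dagger uc_x$, which is its adjoint. Each slice therefore contributes $1-\varepsilon H_\perp+O(\varepsilon^2)$, where $H_\perp$ is the hopping between columns. The coherent-state trace reverses the sign on one seam, which is the antiperiodic condition. Trotter's formula gives the limit.

On even kernels, taking the adjoint is the antilinear, order-preserving map $\Theta$ given by

$$a\to i\bar a,\qquad \bar a\to ia,\qquad b\to i\bar b,\qquad \bar b\to ib.$$

Extend it to the column by $\Theta c=-iuc^\dagger$ and $\Theta c^\dagger=iuc$. This is an antilinear automorphism, so it conjugates the trace.

The map $\Theta$ exchanges $\bar ac\leftrightarrow c^\dagger ua$ and $bc\leftrightarrow c^\dagger u\bar b$, so it fixes the source term. It sends $n-1$ to $1-n$, so it fixes the interaction. Since $u^T\sigma_xu=-\sigma_x$, it maps $c_y^\dagger M_2c_{y+1}$ to its adjoint. Thus $\Theta$ fixes the kernel. ∎

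Fix $0<\delta<1$. Divide $[0,\beta]$ into equal *slabs*, and each slab into $p$ equal *windows* of length $\ell$, so that

$$\frac{\delta}{2J}\le p\ell\le\frac\delta J,\qquad \frac\delta{2U}\le\ell\le\frac\delta U .$$

There are $N=\beta/\ell$ windows $I_n$. Inside time-ordered products, define

$$\Phi_{rn}=\ell^{-2}\!\iint_{I_n^2}c_{r\downarrow}(\tau)c_{r\uparrow}(\tau'),\qquad \bar\Phi_{rn}=\ell^{-2}\!\iint_{I_n^2}c^\dagger_{r\uparrow}(\tau')c^\dagger_{r\downarrow}(\tau),\qquad Y=\tfrac12(\Phi+\bar\Phi).$$

Hölder's inequality for traces bounds the correlations of these fields by 1. Since $\|[H,c_{r\sigma}]\|\le U$, it also shows that moving a fermion operator within its window costs at most $U\ell\le\delta$.

Let $\hat a_{y\sigma n}=(\varepsilon/\ell)^{1/2}\sum_{j\in I_n}\hat a_{y\sigma j}$, and define $\hat b_{y\sigma n}$ likewise. For $\alpha=(y,n)$ set

$$B_\alpha=\hat a_{y\downarrow n}\hat a_{y\uparrow n},\qquad B'_\alpha=\hat b_{y\uparrow n}\hat b_{y\downarrow n}.$$

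Operators belonging to different modes commute. Moreover $[B_\alpha,B_\alpha^\dagger]\le1$, and the same holds for $B'_\alpha$.

Multiplying $\mathbb T$ by a mode operator differentiates its kernel. Up to the factor $\sqrt{\varepsilon\lambda}$:

- left multiplication by $\hat a$ or $\hat b$ inserts $c$ or $-c^\dagger u$;
- right multiplication by $\hat a^\dagger$ or $\hat b^\dagger$ inserts $c^\dagger u$ or $-c$.

Use $\det u=1$. A normal-ordered product placed between columns $x$ and $x+1$ then acts by the substitutions

$$B_\alpha\to\lambda\ell\,\Phi_{x+1,\alpha},\quad B'_\alpha\to\lambda\ell\,\bar\Phi_{x+1,\alpha},\quad B^\dagger_\alpha\to\lambda\ell\,\bar\Phi_{x,\alpha},\quad B'^\dagger_\alpha\to\lambda\ell\,\Phi_{x,\alpha}. \tag{7}$$

The inequalities below are derived at fixed $\varepsilon$ and stated in the limit $\varepsilon\to0$.

Let $G=(G_x)$ be a family of even anti-Hermitian operators, and put $Z(G)={\rm Tr}\prod_x(\mathbb Te^{G_x})$. Since $\mathbb T$ is Hermitian and $L$ is even, Hölder's inequality gives $|Z(G)|\le{\rm Tr}|\mathbb T|^L=Z(0)$. Therefore

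$$\mathcal B(G,G')=-{\rm Re}\;\partial_s\partial_{s'}Z(sG+s'G')\big|_{0}\big/Z(0)$$

is a positive semidefinite symmetric form. Also, $\varrho(O)={\rm Tr}(\mathbb T^LO)/Z(0)$ is a positive state.

Suppose $G_x=O_x-O_x^\dagger$, where $O_x$ is a polynomial in the $B$ and $B'$. Then $G_x^2$ equals its normal-ordered form minus $[O_x,O_x^\dagger]$. Let $\mathcal G$ be the image of $\sum_xG_x$ under (7). We obtain

$$0\le\mathcal B(G,G)=-{\rm Re}\langle\mathcal T\mathcal G^2\rangle+\sum_x\varrho([O_x,O_x^\dagger]). \tag{8}$$

### C. Pair structure factor

In (8), take $O_x=\sum_{y,n}f(x,y)(B_{yn}+B'_{yn})$ with $f$ real. Then

$$\mathcal G=2\lambda\ell\sum_{r,n}f(r)\,(Y_{r+e_1,n}-Y_{r,n}),$$

and the commutator term is at most $2N\sum_r f(r)^2$. Put $C_n(k)=\sum_re^{ik\cdot r}\langle\mathcal TY_{rn}Y_{00}\rangle$. Adding the inequalities for $f=\cos k\cdot r$ and $f=\sin k\cdot r$ gives

$$\sum_nC_n(k)\le\frac1{8\lambda^2\ell^2\sin^2(k_1/2)}.$$

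By symmetry the same holds with $k_2$. With $s_k=|\sin\frac{k_1}2|+|\sin\frac{k_2}2|$, we obtain the infrared bound

$$\ell\sum_{n=0}^{N-1}C_n(k)\le\frac4{\delta Js_k^2},\qquad k\ne0. \tag{9}$$

For a function $w(k)$, write $\bar w=V^{-1}\sum_kw(k)$ and

$$\|w\|_*=\sum_r\Big|V^{-1}\sum_kw(k)e^{ik\cdot r}\Big|.$$

This norm is submultiplicative. The Fourier series of $|\sin(k/2)|$ shows that $\|s\|_*\le8/\pi$.

**Lemma 3.** *Let $0<\rho\le\frac12$, $0\le w(k)\le\min(1,s_k/\rho)$ and $\|w\|_*\le2$. Then*

$$\frac1V\sum_kw(k)S(k)\le C\delta+\frac C\delta\Big(\bar w^{1/3}+\frac TJ\ln\frac1\rho\Big).$$

*Proof.* Let $\hat Y_r=e^{-\ell H}\,\mathcal TY_{r0}$, which is Hermitian. Consider the Hilbert–Schmidt operators

$$\psi_r=Z^{-1/2}X_re^{-\beta H/2},\qquad \phi_r=Z^{-1/2}\hat Y_re^{-(\beta/2-\ell)H}.$$

Moving the two fermion operators to the end of the window gives $\|\phi_r-\psi_r\|_2\le2\delta$, by Hölder's inequality.

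Work in an eigenbasis of $H$, with $\omega_{ij}=E_i-E_j$ and Gibbs weights $p_j$. Then $S(k)=\sum_{ij}|\psi_{k,ij}|^2$, and

$$C_n(k)=\sum_{ij}|\phi_{k,ij}|^2e^{-(n-1)\ell\omega_{ij}},\qquad 1\le n\le N-1 .$$

Split $S(k)$ at the energy $\omega_k=Js_k+T$.

The double commutator in (4) equals $\sum_{ij}|X_{k,ij}|^2(p_j-p_i)\omega_{ij}$, whose terms are nonnegative. Since $\beta\omega_k\ge1$, the part of $S(k)$ with $\omega_{ij}>\omega_k$ is at most $4\kappa/\omega_k$.

For $\omega_{ij}\le\omega_k$ we have

$$\ell\sum_{n=1}^{N-1}e^{-(n-1)\ell\omega_{ij}}\ge\int_0^{\beta/2}e^{-\tau\omega_k}d\tau\ge\frac1{3\omega_k}.$$

Now use $|\psi|^2\le2|\phi|^2+2|\phi-\psi|^2$ and (9). For $k\neq0$,

$$S(k)\le\frac{4\kappa}{\omega_k}+\frac{24\,\omega_k}{\delta Js_k^2}-6\ell\omega_kC_0(k)+2\|\phi_k-\psi_k\|_2^2 .$$

Multiply by $w/V$ and sum over $k$. By Parseval's identity the last term contributes at most $8\delta^2$. In real space $|C_0|\le1$, so the third term contributes at most $6\ell\|w\|_*\|\omega\|_*\le C\ell J\le C\delta$.

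By (3), $\kappa\le CJ$. The first two terms are then controlled by

$$\frac1V\sum_k\frac w{s_k}\le\bar w^{1/3}\Big(\frac1V\sum_{k\ne0}s_k^{-3/2}\Big)^{2/3}\le C\bar w^{1/3},\qquad \frac1V\sum_k\frac w{s_k^2}\le C\ln\frac1\rho .$$

This proves the lemma. ∎

We now fix the constants, in this order.

1. Choose $\delta$ so that every error $C\delta$ here and in Section D is at most $10^{-3}\gamma$.
2. Choose $R$ so that $(C/\delta)(2/R^2)^{1/3}\le10^{-3}\gamma$ and $2/R^2\le\delta^2/8$.
3. Choose $L_0\ge R^2$, $u_0$ and $c$ so that Lemma 1 gives $\langle\bar X_R^2\rangle\ge0.999\gamma$. Reduce $c$ until the thermal term of Lemma 3 is at most $10^{-3}\gamma$ for the values of $\rho$ used below.

Each weight used below has $\bar w\le2/R^2$, and therefore satisfies

$$V^{-1}\textstyle\sum_kw(k)S(k)\le0.003\gamma. \tag{10}$$

*Proof of Theorem 4.* Let $F_R(k)=|R^{-2}\sum_re^{ik\cdot r}|^2$, with the sum over the square of Lemma 1. Then $\langle\bar X_R^2\rangle=V^{-1}\sum_kF_RS$, and $\|F_R\|_*=1$. Apply (10) to $w=F_R-\mathbf 1_{k=0}$, with $\rho=1/L$. This gives $S(0)/V\ge0.996\gamma$. By number conservation and half filling, the quantity in Theorem 4 equals $2S(0)/V$. ∎

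### D. Superfluid density

Let

$$Q=\sum_{y,\sigma,j}A_y\big(\hat a^\dagger_{y\sigma j}\hat a_{y\sigma j}-\hat b^\dagger_{y\sigma j}\hat b_{y\sigma j}\big).$$

Inserting $e^{isQ}$ between all columns produces exactly the Peierls phases. By (1) and the vanishing of the mean current,

$$\mathcal B(iQ,iQ)=4\beta L\|A\|^2D_s(q). \tag{11}$$

We bound this from below by Cauchy–Schwarz, using a trial family $G$.

Put $q'=\min(q/2,R^{-2})$ and $\hat\theta(k)=(1-|k|/q')_+$ on $(-\pi,\pi]$. This function has nonnegative Fourier coefficients. Hence $\theta(y)=L^{-1}\sum_k\hat\theta(k)e^{iky}$ is a probability distribution on $\mathbb Z/L\mathbb Z$, with $\max\theta\le q'+1/L\le2/R^2$. Since $\hat\theta(q)=0$,

$$\sum_y(A_y-A_{y+z})^2=2\|A\|^2(1-\cos qz),\qquad \sum_z\theta(z)(1-\cos qz)=1. \tag{12}$$

For $\alpha=(y,n)$ and $\alpha'=(y',n')$ in the same slab, let

$$\xi_{\alpha\alpha'}=(A_y-A_{y'})\,\theta(y-y')/p,$$

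and let $\xi_{\alpha\alpha'}=0$ otherwise. Between every two adjacent columns take

$$G_x=O-O^\dagger,\qquad O=i\sum_{\alpha,\alpha'}\xi_{\alpha\alpha'}B_\alpha B'_{\alpha'} .$$

Because $\xi$ is antisymmetric, (7) maps $O$ and $O^\dagger$ to the same expression, on columns $x+1$ and $x$ respectively. The sum over $x$ telescopes, so $\mathcal G=0$.

*The norm of $G$.* By (8), $\mathcal B(G,G)=L\varrho([O,O^\dagger])$. Put $P_{\alpha'}=\sum_\alpha\xi_{\alpha\alpha'}B_\alpha$ and $P'_\alpha=\sum_{\alpha'}\xi_{\alpha\alpha'}B'_{\alpha'}$. Then

$$[O,O^\dagger]=\sum_{\alpha'}P_{\alpha'}P_{\alpha'}^\dagger\,[B'_{\alpha'},B'^\dagger_{\alpha'}]+\sum_\alpha[B_\alpha,B_\alpha^\dagger]\,P'^\dagger_\alpha P'_\alpha .$$

Each commutator on the right is at most 1 and commutes with the positive operator next to it. Reordering $PP^\dagger$ gives

$$[O,O^\dagger]\le\sum_\alpha\big(P_\alpha^\dagger P_\alpha+P'^\dagger_\alpha P'_\alpha\big)+\sum_{\alpha,\alpha'}\xi_{\alpha\alpha'}^2 .$$

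By (7), $|\varrho(B_\alpha^\dagger B_{\alpha'})|\le\lambda^2\ell^2$. Cauchy–Schwarz with weight $\theta$ then gives

$$\varrho(P_{\alpha'}^\dagger P_{\alpha'})\le\lambda^2\ell^2\sum_y\theta(y-y')(A_y-A_{y'})^2,$$

and likewise for $P'$. Summing with (12),

$$\mathcal B(G,G)\le4LN\|A\|^2\Big(\lambda^2\ell^2+\frac{\max\theta}{2p}\Big)\le8LN\|A\|^2\lambda^2\ell^2. \tag{13}$$

The last step uses $p\lambda^2\ell^2\ge\delta^2/16$ and $\max\theta\le\delta^2/8$.

*The cross term.* On a single line of bonds, the mixed derivative of $e^{isQ+s'G_x}$ at zero is

$$\tfrac i2\{Q,G_x\}=i(QO-O^\dagger Q)+\tfrac i2\big([O,Q]-[O,Q]^\dagger\big).$$

Combine the first part with the terms in which $Q$ and $G$ lie on different lines. Together they form the $s$-derivative of the insertion of $\mathcal G$ in the presence of $e^{isQ}$. This vanishes because $\mathcal G=0$. Hence

$$\mathcal B(iQ,G)=L\,{\rm Im}\,\varrho([O,Q]),\qquad [O,Q]=2i\sum_{\alpha,\alpha'}(A_y-A_{y'})\,\xi_{\alpha\alpha'}B_\alpha B'_{\alpha'} .$$

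The coefficients in this sum are symmetric, and they vanish for $y=y'$. By (7) and number conservation, we may therefore replace $\varrho(B_\alpha B'_{\alpha'})$ by $2\lambda^2\ell^2\langle\mathcal TY_\alpha Y_{\alpha'}\rangle$, with both fields in one column.

The two windows lie in one slab, of length at most $\delta/J$. Moving the operators within their windows and using (5) gives

$$\langle\mathcal TY_\alpha Y_{\alpha'}\rangle=\langle X_{(0,y)}X_{(0,y')}\rangle+O(\delta).$$

With (12), we obtain

$$\mathcal B(iQ,G)=8LN\|A\|^2\lambda^2\ell^2\,\big(\Gamma+O(\delta)\big), \tag{14}$$

where

$$\Gamma=\frac1V\sum_kS(k)\Big[\hat\theta(k_2)-\tfrac12\hat\theta(k_2-q)-\tfrac12\hat\theta(k_2+q)\Big].$$

*Proof of Theorem 1.* The weights $F_R(k)\,(1-\hat\theta(k_2))$ and $\hat\theta(k_2\pm q)$ satisfy the hypotheses of Lemma 3 with $\rho=q'/\pi$. Here $\ln(1/\rho)$ is at most an $R$-dependent multiple of $\ln(4\pi/q)$, so (10) applies to them.

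Since $\hat\theta\ge F_R-F_R(1-\hat\theta)$, we get $\Gamma\ge0.993\gamma$. Insert (11), (13) and (14) into

$$\mathcal B(iQ,G)^2\le\mathcal B(iQ,iQ)\,\mathcal B(G,G).$$

With $\beta=N\ell$, the result is

$$D_s(q)\ge2\lambda^2\ell\,(\Gamma-C\delta)^2\ge\frac{\delta\gamma^2}{16}\,J .$$

Reduce $c$ so that $c\le\delta\gamma^2/16$. At $q=2\pi/L$ and $T=cJ/\ln(2L)$ we then have $T\le\frac\pi2D_s$, which gives the lower bound on $T_L$. ∎

### E. Large spin-orbit coupling

*Proof of Theorem 2.* At $t=0$, write the one-particle Hamiltonian as

$$h(k)=2\lambda(\sigma_x\sin k_2-\sigma_y\sin k_1)=E(k)\,(\sigma_x\cos\chi+\sigma_y\sin\chi).$$

Let $o(k)$ be a real trigonometric polynomial with real-space kernel $\check o$, and set

$$O=\tfrac14\sum_{r,r'}(A_y+A_{y'})\,\check o(r-r')\,c_r^\dagger\sigma_zc_{r'} .$$

Let $H(s)$ include the Peierls phases. The variational principle gives

$$F(s)\le F(0)+\langle e^{isO}H(s)e^{-isO}-H\rangle,$$

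with equality at $s=0$. The second derivatives therefore obey the same inequality.

The second derivative on the right is a sum of finite-range terms, bilinear in $A$. We may replace $A$ by a constant and drop the interaction, at a cost controlled by a constant $C_o$ that depends only on $o$. This gives

$$4D_s(q)\le\frac1V\sum_k{\rm tr}\Big[n(k)\,\partial_s^2\big(e^{iso\sigma_z/2}h(k+se_1)e^{-iso\sigma_z/2}\big)_{s=0}\Big]+C_o(U+\lambda q),$$

where $n(k)$ is the one-particle density matrix.

By (2), $\langle K\rangle$ exceeds its minimum by at most $V(U/2+T\ln4)$. Also $0\le n(k)\le1$, and $E(k)$ vanishes at only four points. Hence $n(k)$ converges in mean to the lower-band projector as $(U+T)/\lambda\to0$ and $L\to\infty$.

The matrix being differentiated has length $E(k+se_1)$ and angle $\chi(k+se_1)-so(k)$. The sum therefore tends to

$$\int\frac{d^2k}{(2\pi)^2}\Big[-\partial_1^2E+E\,(\partial_1\chi-o)^2\Big].$$

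The first term is integrable and integrates to zero by periodicity. Since $|\partial_1\chi|\le2\lambda/E$, we have $\partial_1\chi\in L^2(E\,d^2k)$. Trigonometric polynomials are dense in this space, so some $o$ makes the second term smaller than $\eta\lambda$. Fix this $o$, and then take $U/\lambda$, $T/\lambda$, $q$ and $1/L$ small. ∎

### F. Nonzero hopping

*Proof of Theorem 3.* The upper bound was proved in Section A. Fix $L$ and $\beta J$, and include the Peierls phases with complex $s$ in a bounded set. Equation (6) remains valid as a similarity transformation, and $\beta$ times its error tends to zero as $U/t_*\to\infty$.

The operator $\beta(\frac U2\Pi+K_0)$ commutes with the projector on fully paired states and vanishes on its range. On the complement, its Hermitian part tends to $+\infty$, while $\beta K_2$ stays bounded. By Duhamel's formula, $Z(s)$ converges uniformly to the trace of $e^{-\beta H_{AF}(s)}$ over paired states.

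In $H_{AF}(s)$ the pair hopping carries the phases $e^{\pm2isA_y}$. This operator depends on $t$ and $\lambda$ only through $J$, because each $M_i/t_*\in SU(2)$ can be rotated away on a single bond. It does not depend on the boundary sign.

Uniform convergence of analytic functions implies convergence of their second derivatives at $s=0$. So $D_s(q)/J$ has a limit that is independent of $\lambda/t$ and of the boundary sign. Evaluating this limit at $t=0$ and applying Theorem 1 shows that it is at least $c$. The bound on $T_L$ follows as in Section D. ∎
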